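# Untwisting the K-theory realization of a modular functor, and when it lifts to the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriz and Lai realize a projective Clifford modular functor as a two-dimensional field theory valued in twisted K-theory modules. We show that the twist is always coherently trivial, so there is a realization in ordinary $KU$-modules for every central charge. For a modular tensor category we then determine exactly when $KU$ can be replaced by a localized sphere spectrum. Up to an invertible factor, this is possible if and only if the order of the $T$-matrix is inverted.

## 1. Introduction

### Previous results

Hu, Kriz and Kriz [HKK] realize anomaly-free modular functors in modules over connective K-theory. They also refine one example, on embedded cobordisms, to the sphere spectrum.

Kriz and Lai [KL] extend the K-theory realization to spin surfaces and Clifford algebras. Their main theorem [KL, Theorem 2] allows an anomaly. Its output is a multifunctor into modules over K-theory *twisted over $K(\mathbb Z,3)$*, together with a twisting map from the moduli spaces of surfaces to $K(\mathbb Z,3)$. The construction uses only the underlying projective modular functor, which is all they obtain for the WZW models and the $N=1$ minimal models. To my knowledge this is still the strongest general realization theorem.

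There is related work in several directions. Freed, Hopkins and Teleman [FHT] use Madsen–Tillmann spectra to construct the WZW theory on K-groups. Teleman [Te] classifies semisimple theories in cohomology with coefficients of characteristic zero. Aretz and Stehouwer [AS] construct graded K-theory on a Morita ∞-category. Freed, Scheimbauer and Teleman [FST] treat the anomaly of Reshetikhin–Turaev theories using additional tangential structure.

### New results

Let $\mathrm{Bord}^r$ be the symmetric monoidal ∞-category of closed 1-manifolds and 2-dimensional cobordisms with $r$-spin structure. The case $r=2$ is that of [KL]. Put $\mathrm{Bord}=\mathrm{Bord}^1$, the oriented case.

For an $E_\infty$-ring $R$, an *$R$-theory* is a symmetric monoidal functor from the cobordism category to $\mathrm{Mod}_R$. It is *invertible* if it lands in $\mathrm{Pic}(R)$. The remaining definitions are in §2.

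**Theorem A.** *Let $r\ge1$, and let $F$ be any projective Clifford modular functor on $r$-spin surfaces. The twist of $F$ is trivial as a symmetric monoidal functor. Hence its twisted realization lifts to a symmetric monoidal functor*
$$Z_F:\mathrm{Bord}^r\to\mathrm{Mod}_{KU}.$$
*The homotopy classes of trivializations form a torsor under $\mathbb Z\oplus\mathbb Z/\gcd(r,6)$. Changing the trivialization tensors $Z_F$ with an invertible theory.*

Now let $\mathcal C$ be a semisimple modular tensor category over $\mathbb C$. Let $X_0=\mathbf 1,X_1,\dots,X_m$ be its simple objects and $V=K_0(\mathcal C)$ its Verlinde algebra. Let $\theta=\mathrm{diag}(\theta_i)$ be its $T$-matrix, and let $N$ be the order of $\theta$. Write $Z_{\mathcal C}$ for any realization of its oriented modular functor given by Theorem A.

**Theorem B.** *For a subring $\Lambda\subset\mathbb Q$, the following are equivalent.*

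1. *$N$ is invertible in $\Lambda$.*
2. *There are an $\mathbb S_\Lambda$-theory $Y$ and an invertible $KU_\Lambda$-theory $I$ with $Z_{\mathcal C}\otimes_{KU}I\simeq KU\otimes Y$.*

So every modular tensor category has a stable homotopy realization over $\mathbb S[1/N]$, and every prime factor of $N$ must be inverted. If $N=1$, the modular relations force the $S$-matrix to be scalar, so $\mathcal C=\mathrm{Vec}$. Thus no nontrivial modular tensor category has such a realization over $\mathbb S$.

**Theorem C.** *Let $\mathcal C$ and $\mathcal C'$ be modular tensor categories.*

*(a) An equivalence $Z_{\mathcal C}\otimes I\simeq Z_{\mathcal C'}$, with $I$ an invertible $KU$-theory, induces a ring isomorphism $V\to V'$ whose complexification intertwines $\theta$ and $\theta'$.*

*(b) If $V\cong V'$ as Frobenius algebras, then such an equivalence exists after inverting $NN'$.*

For example, the toric code and the double semion have the same Verlinde algebra and central charge. Their twists are $(1,1,1,-1)$ and $(1,1,i,-i)$. Up to invertible factors, their realizations therefore agree over $KU[1/2]$ but not over $KU$.

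Theorem A covers the full generality of [KL]. Theorems B and C are proved for oriented surfaces.

## 2. Definitions

We use the definitions of [KL] in ∞-categorical form.

Let $\mathcal D^\delta$ be the symmetric monoidal $(2,1)$-category of finite-dimensional $\mathbb Z/2$-graded $C^*$-algebras, finite-dimensional graded bimodules and even isomorphisms. Up to Morita equivalence, its objects are the finite products of Clifford algebras. Let $\mathcal D$ be the ∞-category obtained by giving the isomorphisms their analytic topology. Thus
$$\mathrm{Map}_{\mathcal D}(A,B)=\coprod_{[Q]}B\mathrm{Aut}(Q),$$
where $Q$ runs over bimodules.

Scalars define symmetric monoidal functors
$$G^\delta=K(\mathbb C^\times_{\rm disc},2)\to\mathcal D^\delta,\qquad G=K(\mathbb Z,3)\to\mathcal D.$$
For a symmetric monoidal functor $G\to\mathcal E$, let $\mathcal E/G=|\mathcal E\times G^\bullet|$ be the homotopy quotient. It is symmetric monoidal, and $\mathcal E$ is the fibre of $\mathcal E/G\to BG$. Define $\mathcal D^\delta/G^\delta$ in the same way. This adjoins scalars as 3-morphisms, as in [KL, §6].

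A *projective Clifford modular functor* is a symmetric monoidal functor
$$F:\mathrm{Bord}^r\to\mathcal D^\delta/G^\delta.$$
A normalized holomorphic modular functor determines one [KL, Lemma 1]. The *twist* of $F$ is the composite
$$\tau(F):\mathrm{Bord}^r\to BG^\delta\to BG=K(\mathbb Z,4).$$
On morphism spaces this is the map to $K(\mathbb Z,3)$ in [KL, Theorem 2]. The first arrow is the anomaly, which is nontrivial in general.

The next lemma is known in substance [KL, §5], [AS]. We derive the form we need.

**Lemma 2.1.** *Graded K-theory is a symmetric monoidal functor $K:\mathcal D\to\mathrm{Mod}_{KU}$. On endomorphisms of the unit, it sends a super vector bundle $E$ to $[E_0]-[E_1]$.*

*Proof.* Let $\mathcal F$ be the topological category of finite-dimensional graded $C^*$-algebras and graded $*$-homomorphisms, not necessarily unital. The construction of [DEKM, §3] gives a continuous lax symmetric monoidal K-theory functor from $\mathcal F$ to $KU$-modules. It is strong monoidal by additivity, Morita invariance and Bott periodicity.

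Define $\mu:\mathcal F\to\mathcal D$ by sending $\varphi:A\to B$ to $\varphi(1)B$. Put $B_n=\mathrm{End}(\mathbb C^{n|n})\otimes B$. The component of $\mathrm{Map}_{\mathcal F}(A,B_n)$ belonging to $Q$ is the space of isometric $B$-linear embeddings $Q\to\mathbb C^{n|n}\otimes B$, modulo the unitary bimodule automorphisms of $Q$. These embedding spaces are products of Stiefel manifolds whose connectivity tends to infinity. Hence
$$\operatorname{colim}_n\mathrm{Map}_{\mathcal F}(-,B_n)\simeq\mathrm{Map}_{\mathcal D}(\mu(-),B).$$

The corner maps $B\to B_n$ are Morita equivalences. So for the adjunction $\mu_!\dashv\mu^*$ on presheaves, the counit is an equivalence and the unit is a local equivalence with respect to Morita equivalences. This holds on representables by the displayed formula, and in general because both functors preserve colimits. Thus $\mu$ is the localization at the Morita equivalences, and $K$ descends symmetric monoidally [HA, §4.1.7].

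The last assertion is the definition of the K-class of a graded projection. ∎

The *twisted realization* of $F$ is the composite $\mathrm{Bord}^r\to\mathcal D/G\to\mathrm{Mod}_{KU}/G$.

## 3. Proof of Theorem A

Let $\gamma$ be the universal line bundle on $\mathbb{CP}^\infty$ and put $x=c_1(\gamma)$. Let $MT_r$ be the Thom spectrum of $-\gamma^{\otimes r}$, with Thom class $U$ in degree $-2$. Put $M_r=\tau_{\ge-1}MT_r$.

By [GMTW] and [Ngu], the classifying space of $\mathrm{Bord}^r$ is $\Omega^\infty\Sigma M_r$ as an infinite loop space. So for a connective spectrum $E$,
$$\mathrm{Fun}^\otimes(\mathrm{Bord}^r,\Omega^\infty E)\simeq\mathrm{Map}(\Sigma M_r,E).\tag{1}$$
In particular, $\tau(F)$ is an element of $H^3(M_r;\mathbb Z)$.

**Lemma 3.1.** *We have $H_1(M_r)\cong\mathbb Z/\gcd(r,6)$ and $H_2(M_r)\cong\mathbb Z$, and $H_3(M_r)$ is finite.*

*Proof.* There is a cofibre sequence $M_r\to MT_r\xrightarrow{U}\Sigma^{-2}H\mathbb Z$. The homology of $MT_r$ is $\mathbb Z$ in each even degree $\ge-2$, and zero otherwise. The groups $H_n(H\mathbb Z)$ are finite for $n>0$. For $n=3,4,5$ they are $0,\mathbb Z/6,0$, with the middle group detected by $Sq^4$ and the mod 3 operation $P^1$ [EM].

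It follows that $H_3(M_r)$ is finite and that there is an exact sequence
$$0\to H_2(M_r)\to\mathbb Z\to\mathbb Z/6\to H_1(M_r)\to0.$$
We have $Sq^4U=r^2x^2U$ and $P^1U=-r^2x^2U$. So the middle map has cokernel $\mathbb Z/\gcd(r,6)$. ∎

By universal coefficients,
$$H^3(M_r;\mathbb Z)=0,\qquad H^2(M_r;\mathbb Z)\cong\mathbb Z\oplus\mathbb Z/\gcd(r,6).$$
So $\tau(F)$ is null, and its nullhomotopies form a torsor under the second group.

Since $\mathcal D$ is the fibre of $\mathcal D/G\to BG$, a nullhomotopy gives a symmetric monoidal lift $\widetilde F:\mathrm{Bord}^r\to\mathcal D$. Put $Z_F=K\circ\widetilde F$. Two lifts differ by tensoring with a functor $\mathrm{Bord}^r\to G$. This proves Theorem A. ∎

From now on $r=1$, and we write $MT$ and $M$. The spectrum $M$ is connective, and $\pi_0M=\mathbb Z$ is generated by the 2-sphere. By Lemma 3.1, for every abelian group $A$,
$$H^1(M;A)=0,\qquad H^2(M;A)=A.\tag{2}$$
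By (1), invertible $R$-theories are the same as maps $M\to gl_1R$.

## 4. The Chern character

We use the following properties of the projective modular functor $F$ of $\mathcal C$ [BK, Chapter 5].

- $F(S^1)$ is a product of copies of $\mathbb C$ indexed by the $X_i$, and all bimodules are even.
- A full rotation of the circle acts by $\theta$, up to a common scalar.
- Taking dimensions gives the field theory of the Frobenius algebra $V$, whose trace is the coefficient of $X_0$.

The handle element of $V$ is $\omega=\sum_iX_iX_i^*$. The algebra $V\otimes\mathbb C$ is semisimple, with characters $\lambda_j(X_i)=S_{ij}/S_{0j}$. Writing $d_j=\dim X_j$, we have
$$\lambda_j(\omega)=\dim\mathcal C/d_j^2\neq0.\tag{3}$$

Let $W_g:S^1\to S^1$ be the connected cobordism of genus $g$, and put $\mathcal B_g=B\mathrm{Diff}_\partial(W_g)$. The circle group $\mathbb T$ acts by rotating the outgoing boundary. Put $\mathcal M_g=(\mathcal B_g)_{h\mathbb T}$.

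Let $\psi$ denote a generator of $H^2(B\mathbb T;\mathbb Z)$, and also its pullback to $\mathcal M_g$. For each $n$, the class $\psi^n$ is nonzero in $H^*(\mathcal M_g;\mathbb Q)$ when $g$ is large [Lo]. So an identity between power series in $\psi$ that holds on every $\mathcal M_g$ holds in $\mathbb Q[[\psi]]$.

For any theory $Z$, the value $Z(W_g)$ is a map of local systems on $\mathcal M_g$. Its source is the constant system $Z(S^1)$, and its target is $Z(S^1)$ with its $\mathbb T$-action. For WZW models, the following formula is a special case of [MOPPZ].

**Lemma 4.1.** *There is a matrix $h=\mathrm{diag}(h_i)$, with $h_i\in\mathbb Q$, $h_0=0$ and $e^{2\pi ih_i}=\theta_i$, and a trivialization $Z_{\mathcal C}(S^1)\simeq V\otimes KU$ of the $\mathbb T$-action, such that*
$$\mathrm{ch}\,Z_{\mathcal C}(W_g)=e^{t}\,e^{h\psi}\,\omega^g\quad\text{in }\mathrm{End}(V)\otimes H^*(\mathcal M_g;\mathbb Q)\tag{4}$$
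*for every $g$ and some $t=t_g\in H^2(\mathcal M_g;\mathbb Q)$.*

*Proof.* The identity component of $\mathrm{Aut}_{\mathcal D}(\mathbb C^{m+1})$ is $K(\mathbb Z,2)^{m+1}$. Since $H^3(B\mathbb T;\mathbb Z)=0$, we can trivialize the action on $\widetilde F(S^1)$. Then $\widetilde F(W_g)$ is a matrix of vector bundles $E_{ij}$ on $\mathcal M_g$. Their ranks $n_{ij}$ form the matrix $\omega^g$.

The action on $F(S^1)$ in $\mathcal D^\delta/G^\delta$ is classified by
$$\theta\in H^2\big(B\mathbb T;(\mathbb C^\times)^{m+1}/\mathbb C^\times\big).$$
By the exponential sequence, our trivialization of its image in $\mathcal D/G$ is a choice of logarithm $h\in\mathbb C^{m+1}/\mathbb C$. Normalize it by $h_0=0$. Then $h$ is rational because $\theta^N=1$.

Pull back to the $N$-fold cover $\mathbb T'\to\mathbb T$. This does not change rational cohomology. The action of $\mathbb T'$ is already trivial in $\mathcal D^\delta/G^\delta$. By the exponential sequence again, the two trivializations differ by line bundles $L_i$ on $B\mathbb T'$ with $c_1(L_i)=h_i\psi$. We fix the universal sign of $\psi$ by this formula.

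Consequently the bundles $E'_{ij}=E_{ij}\otimes L_i^{-1}$ together have a flat structure with group $(\prod GL_{n_{ij}})/\mathbb C^\times$. In particular, all the bundles
$$(E'_{ij})^{\otimes n_{ij}}\otimes(\det E'_{ij})^{-1}\qquad\text{and}\qquad E'_{ij}\otimes(E'_{kl})^*$$
are flat, so their rational Chern classes vanish. For nonzero entries, the first family gives $\mathrm{ch}E'_{ij}=n_{ij}\exp(c_1(E'_{ij})/n_{ij})$. The second shows that $t=c_1(E'_{ij})/n_{ij}$ does not depend on $i,j$. ∎

If $I$ is invertible, the disc trivializes $I(S^1)$ equivariantly. So (4) also holds for $Z_{\mathcal C}\otimes I$, with $e^t$ replaced by some unit $f\in H^*(\mathcal M_g;\mathbb Q)$.

## 5. The obstruction

We compare two trivializations of the circle action by passing to large genus. This is Teleman's method for extracting an $R$-matrix [Te]. We combine it with an integrality bound.

### Proof of Theorem B, (2) ⇒ (1)

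Let $p$ be a prime that is not invertible in $\Lambda$. After localizing, we may assume $\Lambda=\mathbb Z_{(p)}$. We show that every $h_i$ lies in $\mathbb Z_{(p)}$, which implies $p\nmid N$.

**Step 1: a formula for the comparison matrix.** The spectrum $X=Y(S^1)$ is dualizable, so it is a finite $p$-local spectrum. The finite-dimensional graded algebra $\pi_*X_{\mathbb Q}$ is isomorphic, after forgetting the grading, to $KU_0(X)\otimes\mathbb Q=V_{\mathbb Q}$. This algebra is reduced, and elements of nonzero degree are nilpotent. So $X_{\mathbb Q}$ is concentrated in degree zero.

It follows that the $\mathbb T$-action on $X_{\mathbb Q}$ is canonically trivial, and that $Y(W_g)_{\mathbb Q}$ is a constant matrix $\Omega_g$ on $\mathcal M_g$.

Lemma 4.1 supplies an equivariant map
$$u:X\to KU\otimes X\simeq V\otimes KU_{(p)},$$
with trivial action on the target. Its components are classes $u_i\in KU_{(p)}^0(X_{h\mathbb T})$. Their Chern characters form a matrix $\rho(\psi)\in\mathrm{End}(V_{\mathbb Q})[[\psi]]$ with $\rho(0)=1$.

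Compatibility with $W_g$ says
$$\rho(\psi)\,\Omega_g=f\,e^{h\psi}\,\omega^g.$$
In degree zero this reads $\Omega_g=f_0\omega^g$, which is invertible by (3). Hence $\rho(\psi)=(f/f_0)e^{h\psi}$ on $\mathcal M_g$. Eliminating $f$ and letting $g$ vary gives
$$\rho_{ii}(\psi)=e^{h_i\psi}\rho_{00}(\psi)\quad\text{in }\mathbb Q[[\psi]].\tag{5}$$

**Step 2: a bound on its coefficients.** Write $\rho=\sum_n\rho_n\psi^n$. Adams's integrality theorem [Ad] says that $p^{\lfloor k/(p-1)\rfloor}\mathrm{ch}_k\in H^{2k}(ku;\mathbb Q)$ comes from $H^{2k}(ku;\mathbb Z_{(p)})$.

Choose $d\ge0$ such that $X$ is $(-2d)$-connective. Then so is $X_{h\mathbb T}$, and $u_i$ lifts to $\Sigma^{-2d}ku_{(p)}$. Therefore $p^{\lfloor(n+d)/(p-1)\rfloor}\mathrm{ch}_n(u_i)$ is $p$-integral.

Put $C=H\mathbb Z_{(p)}\otimes X$ and $H=\pi_0C/\text{torsion}$. The fibre of the equivariant map $\tau_{\ge0}C\to H$ has finitely many nonzero homotopy groups, all finite. By its Postnikov filtration, it is killed equivariantly by some $p^b$. So there is an equivariant map $H\to C$, with trivial action on $H$, which is rationally multiplication by $p^b$.

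Evaluate $\mathrm{ch}_n(u_i)$ on the image of $H\otimes H_{2n}(B\mathbb T)$ in $H_{2n}(X_{h\mathbb T};\mathbb Z_{(p)})$. Since $H$ is a lattice in $V_{\mathbb Q}$, there is a constant $c$ such that, for all $n$, every entry of $\rho_n$ has valuation
$$v_p\ \ge\ -\frac n{p-1}-c.$$

**Step 3: radii of convergence.** By Step 2, $\rho_{ii}$ and $\rho_{00}$ converge on the disc
$$\Delta=\{\psi\in\mathbb C_p: v_p(\psi)>1/(p-1)\}.$$
By (5), their logarithmic derivatives differ by the constant $h_i$. So they have the same zeros in $\Delta$, with the same multiplicities. By Weierstrass preparation on each closed subdisc, their quotient $e^{h_i\psi}$ converges on all of $\Delta$.

The domain of convergence of the exponential series is exactly $\Delta$. Hence $v_p(h_i)\ge0$. ∎

### Proof of Theorem C(a)

In the trivializations of Lemma 4.1, the equivalence acts on the circle by a matrix $A(q)$ over $KU^0(B\mathbb T)=\mathbb Z[[q-1]]$, where $\mathrm{ch}\,q=e^\psi$. The matrix $\phi=A(1)$ is a ring isomorphism $V\to V'$. In particular $\phi_{00}=1$.

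Apply (4) to both theories and cancel the degree-zero terms as in Step 1. This gives $A(e^\psi)e^{h\psi}=f\,e^{h'\psi}\phi$ on $\mathcal M_g$, for a scalar class $f$. The $(0,0)$ entry identifies $f$ with $A_{00}(e^\psi)$. Letting $g$ vary, we obtain
$$A_{ik}(q)=\phi_{ik}\,A_{00}(q)\,q^{h_i'-h_k}.$$

The series $A_{00}$ is a unit in $\mathbb Z[[q-1]]$. So if $\phi_{ik}\neq0$, the numbers $\binom an$ with $a=h_i'-h_k$ have bounded denominators. If $v_p(a)<0$, then $v_p\binom an=nv_p(a)-v_p(n!)$ tends to $-\infty$. Hence $a\in\mathbb Z$, that is, $\theta_i'=\theta_k$. ∎

## 6. Coherent splitting of field theories

Idempotents decompose field theories valued in vector spaces [Sa]. To construct $Y$ we need such a decomposition with all its coherences, including those for closed surfaces.

Let $\mathcal T(R)$ be the space of oriented $R$-theories. For a finite set $J$, let $\mathcal T_J(R)\to\mathcal T(R)$ be the covering space whose fibre over $Z$ is the set of families $(e_j)_{j\in J}$ of orthogonal idempotents in $\pi_0Z(S^1)$ with sum 1.

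**Proposition 6.1.** *There is an equivalence*
$$\mathcal T_J(R)\simeq\mathcal T(R)^J,\qquad(Z,(e_j))\mapsto(Z_{e_j})_j,$$
*natural in $R$ and in bijections of $J$. Here $Z_e(S^1)=eZ(S^1)$. On families of cobordisms without closed components, $Z_e$ is the corresponding diagonal block of $Z$.*

*Proof.* **Step 1: theories receiving a map from an algebra.** Let $\mathcal V$ be spaces or spectra. Give $\mathcal P=\mathrm{Fun}(\mathrm{Bord}^{op},\mathcal V)$ the Day convolution. We identify a 1-manifold $P$ with its representable functor, which is a dualizable object of $\mathcal P$.

Let $\mathrm{Disk}$ be the ∞-category of finite unions of oriented 2-discs and embeddings. The functor $\partial:\mathrm{Disk}\to\mathrm{Bord}$, which sends an embedding to its complement, makes $S^1$ a framed $E_2$-algebra.

The functor $E\mapsto(E\otimes S^1)(\emptyset)$ takes commutative algebras in $\mathcal P$ to framed $E_2$-algebras in $\mathcal V$. It preserves limits and filtered colimits, so it has a left adjoint $B\mapsto\mathcal A_B$.

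A theory $Z$ extends to a colimit-preserving symmetric monoidal functor $Z_!:\mathcal P\to\mathrm{Mod}_R$, with right adjoint $Z^*$. Extensions of $Z_!$ to $\mathrm{Mod}_{\mathcal A_B}(\mathcal P)$ correspond to commutative algebra maps $\mathcal A_B\to Z^*R$. By adjunction and the projection formula, these correspond to framed $E_2$-maps $B\to Z(S^1)$. When $\mathcal V$ is spaces, the target here means $\Omega^\infty Z(S^1)$.

The algebra $\mathbb S^J=\prod_J\mathbb S$ is étale over $\mathbb S$. So the space of $E_2$-maps out of it is the discrete set of ring maps on $\pi_0$ [HA, §7.5.4]. The space of framed maps is obtained by taking $SO(2)$-homotopy fixed points, and is the same set. Thus $\mathrm{Mod}_{\mathcal A_{\mathbb S^J}}(\mathcal P)$ corepresents $\mathcal T_J$.

**Step 2: a formula for $\mathcal A_B$.** Regard $B$ as a symmetric monoidal functor on $\mathrm{Disk}$. The unit of the adjunction gives a natural map
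$$\int^{C\in\mathrm{Disk}}(\partial C)^\vee\otimes B(C)\longrightarrow\mathcal A_B.$$
Suppose $B$ is free on an object $X$. Then $B$ is the left Kan extension of $n\mapsto X^{\otimes n}$ from finite sets and bijections, and the map identifies both sides with $\mathrm{Sym}((S^1)^\vee\otimes X)$. Both sides preserve sifted colimits in $B$, so the map is always an equivalence.

We have $(\partial C)^\vee(P)=\mathrm{Map}(P\sqcup\partial C,\emptyset)$, with $\Sigma^\infty_+$ understood in the stable case. Filling in the discs maps this space to $\mathrm{Map}(P,\emptyset)$. By isotopy extension, the fibre over $W$ is $\mathrm{Emb}(C,W)$. Therefore, naturally in $B$,
$$\mathcal A_B(P)\simeq\operatorname*{colim}_{W\in\mathrm{Map}(P,\emptyset)}\int_WB,\tag{6}$$
where $\int_W$ is factorization homology of the interior.

For commutative $B$, the object $\int_WB$ is the tensor $W\otimes B$ in commutative algebras [AF]. We need two cases.

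- For $B=\mathbb S^J$, mapping spaces out of $B$ are discrete. So $\int_WB=B^{\otimes\pi_0W}$.
- Let $L=\{1,e\}$ be the monoid with $e^2=e$. Then $W\otimes L$ is the realization of the simplicial set of finite subsets of a simplicial model of $W$. For connected $W$, the nonempty subsets form a contractible space, by the Ran space argument [BD, 3.4.1]. So $\int_WL=L^{\pi_0W}$. The same formula follows for the product monoid $L^J$.

**Step 3: construction of $Z_e$.** Take $\mathcal V$ to be spaces. By (6), a morphism between the free $\mathcal A_L$-modules on $P$ and $P'$ is a cobordism with some of its components marked by $e$.

Such a morphism is obtained by removing a disc from each marked component and inserting $e:\emptyset\to S^1$. So a component of a composite is marked exactly when one of its pieces is marked. The map $L\to *$ induces the functor that forgets the marks. On mapping spaces this functor is a covering map.

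The endomorphisms of $P$ lying over the identity form the discrete monoid $L^{\pi_0P}$. So the fully marked cylinder is a coherent idempotent. Let $P_e$ be its image. Then $\mathrm{Map}(P_e,P'_e)$ is the space of marked cobordisms in which every component with boundary is marked.

Keep only the path components in which the closed components are also marked. They contain the equivalences and are closed under composition and disjoint union. So they define a symmetric monoidal subcategory, and forgetting the marks maps it equivalently onto $\mathrm{Bord}$. The inverse is a symmetric monoidal functor
$$\iota:\mathrm{Bord}\to\mathrm{Mod}_{\mathcal A_L}(\mathcal P).$$

Since $\mathbb S[L]\simeq\mathbb S\times\mathbb S$, an idempotent $e\in\pi_0Z(S^1)$ determines a framed $E_2$-map $L\to\Omega^\infty Z(S^1)$. By Step 1, this extends $Z$ to $\mathcal A_L$-modules. Define $Z_e$ by composing the extension with $\iota$.

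A fully marked family without closed components is the unmarked family composed with marked cylinders. This gives the stated description of $Z_e$. The construction uses one idempotent at a time, so it is natural in $R$ and in bijections of $J$.

**Step 4: the equivalence.** Take $\mathcal V$ to be spectra and $B=\mathbb S^J$. The map $\mathcal T_J\to\mathcal T^J$ is induced by a colimit-preserving symmetric monoidal functor
$$\Phi:\mathrm{Fun}((\mathrm{Bord}^J)^{op},\mathrm{Sp})\to\mathrm{Mod}_{\mathcal A_B}(\mathcal P).$$
We show that $\Phi$ is an equivalence.

An object of $\mathrm{Bord}^J$ is a 1-manifold $P$ with a labelling $\ell:\pi_0P\to J$. The object $\Phi(P,\ell)$ is the summand of $\mathcal A_B\otimes P$ cut out by the corresponding idempotents. Thus
$$\mathcal A_B\otimes P=\bigoplus_\ell\Phi(P,\ell),$$
and the objects $\Phi(P,\ell)$ are compact generators of the target.

It remains to check full faithfulness on generators. By duality it suffices to consider maps to the unit. Summing over $\ell$, we must show that
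$$\bigoplus_\ell\Sigma^\infty_+\mathrm{Map}_{\mathrm{Bord}^J}((P,\ell),\emptyset)\longrightarrow\mathcal A_B(P)\tag{7}$$
is an equivalence.

The source is the suspension spectrum of the covering of $\mathrm{Map}(P,\emptyset)$ with fibre $J^{\pi_0W}$. By construction, (7) factors through the map of coverings into $\mathcal A_{L^J}(P)$ that replaces the label $j$ by the $j$-th generator of $L^J$.

By (6), the map (7) is therefore a colimit over $W$ of maps
$$\Sigma^\infty_+J^{\pi_0W}\to B^{\otimes\pi_0W}.$$
Each sends a labelling $(j_c)_c$ to $\bigotimes_ce_{j_c}$. These elements form a basis of the target as a free $\mathbb S$-module. So (7) is an equivalence. ∎

For a finite étale $\Lambda$-algebra $O$, let $\mathbb S_O$ be the unique étale $\mathbb S_\Lambda$-algebra with $\pi_0=O$ [HA, §7.5]. For an $\mathbb S_\Lambda$-algebra $R$, put $R_O=R\otimes\mathbb S_O$.

**Corollary 6.2.** *Suppose $O$ is split by a finite étale Galois extension $\Lambda'/\Lambda$. Naturally in the $E_\infty$-$\mathbb S_\Lambda$-algebra $R$, the space $\mathcal T(R_O)$ is equivalent to the space of $R$-theories $Z$ equipped with a ring map $O\to\pi_0Z(S^1)$.*

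*Proof.* Let $\Gamma$ be the Galois group and put $J=\mathrm{Hom}(O,\Lambda')$, so that $O\otimes\Lambda'=\Lambda'^J$. Proposition 6.1 gives a $\Gamma$-equivariant equivalence
$$\mathcal T_J(R_{\Lambda'})\simeq\mathcal T(R_{\Lambda'})^J=\mathcal T(R_{O\otimes\Lambda'}).$$
Take homotopy fixed points and use Galois descent for modules. The right side becomes $\mathcal T(R_O)$.

The left side becomes the space of $R$-theories $Z$ with an equivariant $\Lambda'$-algebra map $O\otimes\Lambda'\to\pi_0Z(S^1)\otimes\Lambda'$. Such maps descend uniquely to $\Lambda$. ∎

## 7. Two lemmas on invertible theories

In this section $O$ is a finite étale $\Lambda$-algebra, and $\mathbb W$ denotes Witt vectors.

**Lemma 7.1 (existence over the sphere).** *Let $u\in O^\times$. Suppose that every ring map $O\to\mathbb W(\overline{\mathbb F}_2)$ sends $u$ to a square. Then there is a map $y:M\to gl_1\mathbb S_O$ with value $u$ on the 2-sphere.*

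*Proof.* The Euler characteristic is represented by the map $\chi:M\to MT\to\Sigma^\infty_+\mathbb{CP}^\infty\to\mathbb S$. For a unit $v\in\pi_0R$, define
$$\mathrm{Eu}(v)=v\circ\chi:M\to gl_1R.$$
This is multiplicative in $v$ and has value $v^2$ on the 2-sphere.

*We first show that $\mathrm{Eu}(-1)$ is null over $\mathbb S$.* The $J$-homomorphism $ko\to\mathrm{pic}(\mathbb S)$ sends $\eta\in\pi_1ko$ to the unit $-1$. So it suffices to show that $\eta\chi$ vanishes in $[\Sigma M,ko]=KO^{-1}(M)$. This class is restricted from $KO^{-1}(MT)$.

We have $Sq^2(x^kU)=(k-1)x^{k+1}U$. So the filtration of $MT$ by its $4j$-skeleta has quotients $\Sigma^{4j-2}C\eta$ for $j\ge0$. By Wood's equivalence $KO\otimes C\eta\simeq KU$, these quotients have no odd $KO$-cohomology. The same then holds for the skeleta, and the restriction maps between their even groups are surjective. The Milnor sequence gives $KO^{-1}(MT)=0$.

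*We now construct $y$.* The obstruction to lifting $M\to H\mathbb Z\xrightarrow{u}HO^\times$ lies in $[M,\Sigma\tau_{\ge1}gl_1\mathbb S_O]$. The positive stable stems are finite, so
$$\tau_{\ge1}gl_1\mathbb S_O\simeq\prod_{\mathfrak p}\tau_{\ge1}gl_1R_{\mathfrak p}.$$
Here $\mathfrak p$ runs over the primes of $O$ with finite residue field, and $R_{\mathfrak p}$ is the completion of $\mathbb S_O$ at $\mathfrak p$. It therefore suffices to find a lift over each $R=R_{\mathfrak p}$.

Let $k=O/\mathfrak p$ have characteristic $p$. Let $\overline R$ be the $p$-completed maximal unramified extension of $R$, so that $\pi_*\overline R=\pi_*\mathbb S\otimes\mathbb W(\overline k)$. Let $\varphi$ be its Frobenius automorphism over $R$. The map $1-\varphi$ is surjective on $\pi_*\overline R$, with kernel $\pi_*R$. Hence $R\simeq\overline R^{h\mathbb Z}$, and
$$\mathrm{Map}(M,gl_1R)\simeq\mathrm{Map}(M,gl_1\overline R)^{h\mathbb Z}.$$
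In particular, every homotopy class fixed by $\varphi$ descends to $R$.

Choose a square root $v\in\mathbb W(\overline k)$ of $u$. It exists by Hensel's lemma if $p$ is odd, and by hypothesis if $p=2$. Since $\varphi(v)=\pm v$ and $\mathrm{Eu}(-1)$ is null, the class $\mathrm{Eu}(v)$ is fixed by $\varphi$. It descends to the required lift. ∎

**Lemma 7.2 (uniqueness over K-theory).** *A map $f:M\to gl_1KU_O$ that vanishes on $\pi_0$ and on $\pi_*\otimes\mathbb Q$ is null.*

*Proof.* The map lifts to $\tau_{\ge2}gl_1KU_O$. Its class in $H^2(M;O)=O$ is rationally zero, hence zero. So it lifts to $E=\tau_{\ge4}gl_1KU_O$. If $\Lambda=\mathbb Q$, then $E$ is rational and we are done.

Otherwise, put $R_p=(KU_O)^\wedge_p$ for each prime $p\notin\Lambda^\times$. The cofibre of $E\to\prod_p\tau_{\ge4}gl_1R_p$ is rational and has only even homotopy groups. Since $H^{\rm odd}(M;\mathbb Q)=0$, the group $[M,E]$ injects into $\prod_p[M,\tau_{\ge4}gl_1R_p]$. So fix $p$ and put $R=R_p$.

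Rezk's logarithm is a map of spectra $gl_1R\to R$. By [Re, Theorem 1.9], it sends a unit $1+\epsilon$ with $\epsilon^2=0$ to $\epsilon-\Psi(\epsilon)/p$. Here $\Psi$ is a natural ring operation extending the $p$-th Adams operation. On $\pi_{2k}\cong\pi_0R$ the logarithm is therefore $a\mapsto a-p^{k-1}\Psi(a)$, which is bijective for $k\ge2$. Hence $\tau_{\ge4}gl_1R\simeq\tau_{\ge4}R$.

Since $M$ is connective and $H^1(M;-)=0$, we have $[M,\Sigma^{-1}\tau_{\le2}R]=0$. So $[M,\tau_{\ge4}R]$ injects into $R^0(M)$. The $p$-adic K-theory of $H\mathbb Z$ vanishes [AH], so
$$R^0(M)=R^0(MT)=(\pi_0R)[[q-1]]\cdot U_K.$$
Here $q=[\gamma]$, and $U_K$ is a Thom class with $\mathrm{ch}\,U_K=\frac{x}{e^x-1}U$.

Let $s(q)U_K$ be the class of $f$. Its Chern character vanishes in degrees $\ge0$, so it equals $bU$ for a constant $b$. That is,
$$s(q)\log q=b\,(q-1).$$
The series $s$ has integral coefficients, so we may evaluate at a primitive $p$-th root of unity. There $\log q=0$, so $b=0$. Hence $s=0$. ∎

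## 8. Construction of the lift

### Proof of Theorem B, (1) ⇒ (2)

Assume $N\in\Lambda^\times$. Put $O=V\otimes\Lambda$ and $\Lambda'=\Lambda[\zeta_N]$. We use three known facts.

- The entries of the unnormalized $S$-matrix lie in $\mathbb Q(\zeta_N)$ [NS].
- The algebraic integer $\dim\mathcal C$ has the same prime divisors as $N$ in $\mathbb Z[\zeta_N]$. This is the Cauchy theorem of [BNRW].
- The Gauss sums $p_\pm=\sum_i\theta_i^{\pm1}d_i^2$ satisfy $p_+p_-=\dim\mathcal C$, and $p_-/p_+$ is a root of unity [BK, §3.1].

**Step 1: arithmetic.** By (3), each $\lambda_j(\omega)$ is an algebraic integer dividing $\dim\mathcal C$. So $\omega\in O^\times$. Then $\sum_i\omega^{-1}X_i\otimes X_i^*$ is a separability idempotent, and $O$ is finite étale over $\Lambda$. It is split by $\Lambda'$, because all its characters take values there and $\Lambda'$ is integrally closed.

We claim there is a sign $\varepsilon$ such that $u=(\varepsilon\omega)^{-1}$ satisfies the hypothesis of Lemma 7.1. If $2\in\Lambda^\times$, the hypothesis is vacuous.

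Otherwise $N$ is odd, so $p_-/p_+=\varepsilon\zeta^2$ for a sign $\varepsilon$ and an $N$-th root of unity $\zeta$. Then
$$\lambda_j(u)=\big(d_j/(\zeta p_+)\big)^2$$
is a square in $\Lambda'$. The ring $\Lambda'$ embeds in $\mathbb W(\overline{\mathbb F}_2)$, and under this embedding the $\lambda_j$ are all the ring maps $O\to\mathbb W(\overline{\mathbb F}_2)$. This proves the claim.

Let $y:M\to gl_1\mathbb S_O$ be given by Lemma 7.1. Let $Y$ be the $\mathbb S_\Lambda$-theory that corresponds to $y$ under Corollary 6.2.

**Step 2: correcting the sign.** The spectrum of super lines $\mathrm{Aut}_{\mathcal D}(\mathbb C)$ has $\pi_0=\mathbb Z/2$, $\pi_2=\mathbb Z$, and no other homotopy. Since $H^3(M;\mathbb Z)=0$, it receives a map from $M$ that sends the 2-sphere to an odd line. Applying $K$ gives an invertible $KU$-theory whose value on $\mathcal B_g$ is $(-1)^g$ times a line bundle.

Let $Z$ be $Z_{\mathcal C}\otimes_{KU}KU_\Lambda$, tensored with this theory if $\varepsilon=-1$. The class $\psi$ vanishes on $\mathcal B_g$, so (4) gives
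$$\mathrm{ch}\,Z(W_g)=e^{t}(\varepsilon\omega)^g\quad\text{for some }t\in H^2(\mathcal B_g;\mathbb Q).\tag{8}$$

**Step 3: reduction to an invertible theory.** By Corollary 6.2, the theory $Z$ with the identification $O=\pi_0Z(S^1)$ corresponds to a $KU_O$-theory $z$. After extension to $\Lambda'$, this is the collection of blocks $Z_{e_j}$.

So $z(S^1)$ is free of rank one on its unit. All structure maps of a Frobenius algebra of rank one are invertible. Hence $z$ is an invertible theory, that is, a map $z:M\to gl_1KU_O$.

By the description of the blocks in Proposition 6.1, formula (8) also gives $\mathrm{ch}\,z(W_g)\in H^*(\mathcal B_g;O_{\mathbb Q})$. In particular, the handle element of $z$ is $\varepsilon\omega$, so its value on the 2-sphere is $u$.

Write $y_K:M\to gl_1KU_O$ for the base change of $y$. Then $z-y_K$ vanishes on $\pi_0$.

**Step 4: correcting the degree-two class.** The map $y_K$ vanishes on rational homotopy in positive degrees, since it factors through $gl_1\mathbb S_O$.

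The effect of $z$ on these groups is a class in $\prod_{k\ge1}H^{2k}(M;O_{\mathbb Q})$. Its pullback to $\mathcal B_g$ is the logarithm of the normalized Chern character, which is $t$ by (8).

By Harer stability and the Madsen–Weiss theorem [MW], the map from $\mathcal B_g$ to a component of $\Omega^\infty M$ is a homology isomorphism in a range that grows with $g$. So this class is concentrated in degree two, and there it is an element $a\in H^2(M;\mathbb Q)$.

Since $z-y_K$ lifts to $\tau_{\ge2}gl_1KU_O$, we also have $a\in H^2(M;O)$. By (2) and the equality $O\cap\mathbb Q=\Lambda$, it follows that $a\in H^2(M;\Lambda)$.

Line bundles define a map $\Sigma^2H\mathbb Z\to\tau_{\ge2}gl_1KU$. Localize it, and tensor $Z$ with the invertible theory
$$M\xrightarrow{-a}\Sigma^2H\Lambda\to gl_1KU_\Lambda.$$
The new theory $Z'$ satisfies (8) with $t=0$.

**Step 5: conclusion.** Apply Steps 3 and 4 to $Z'$. The resulting map $z'$ agrees with $y_K$ on $\pi_0$ and on rational homotopy. By Lemma 7.2, $z'\simeq y_K$. The naturality in Corollary 6.2 then gives
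$$Z'\simeq KU\otimes Y.$$
By construction, $Z'$ is $Z_{\mathcal C}$ tensored with an invertible $KU_\Lambda$-theory. This completes the proof of Theorem B. ∎

### Proof of Theorem C(b)

Run the preceding proof for both categories with $\Lambda=\mathbb Z[1/NN']$ and the splitting ring $\Lambda[\zeta_{NN'}]$. The condition on $\varepsilon$ in Step 1, and the construction of $Y$, involve only the pair $(O,\omega)$. An isomorphism of Frobenius algebras identifies the two pairs. So both realizations are equivalent, up to invertible factors, to the same theory $KU\otimes Y$. ∎

## References

- [Ad] J. F. Adams, *On Chern characters and the structure of the unitary group*, Proc. Cambridge Philos. Soc. 57 (1961).
- [AF] D. Ayala, J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015).
- [AH] D. W. Anderson, L. Hodgkin, *The K-theory of Eilenberg–MacLane complexes*, Topology 7 (1968).
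- [AS] D. Aretz, L. Stehouwer, *Super K-theory and group completion*, arXiv:2609.02407.
- [BD] A. Beilinson, V. Drinfeld, *Chiral Algebras*, AMS, 2004.
- [BK] B. Bakalov, A. Kirillov, *Lectures on Tensor Categories and Modular Functors*, AMS, 2001.
- [BNRW] P. Bruillard, S.-H. Ng, E. Rowell, Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).
- [DEKM] I. Dell'Ambrogio, H. Emerson, T. Kandelaki, R. Meyer, *A functorial equivariant K-theory spectrum and an equivariant Lefschetz formula*, arXiv:1104.3441.
- [EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954).
- [FHT] D. Freed, M. Hopkins, C. Teleman, *Consistent orientation of moduli spaces*, arXiv:0711.1909.
- [FST] D. Freed, C. Scheimbauer, C. Teleman, *Fully local Reshetikhin–Turaev theories*, arXiv:2601.05518.
- [GMTW] S. Galatius, I. Madsen, U. Tillmann, M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009).
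- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HKK] P. Hu, D. Kriz, I. Kriz, *Field theories, stable homotopy theory and Khovanov homology*, arXiv:1203.4773.
- [KL] I. Kriz, L. Lai, *On the definition and K-theory realization of a modular functor*, arXiv:1310.5174.
- [Lo] E. Looijenga, *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map*, J. Algebraic Geom. 5 (1996).
- [MOPPZ] A. Marian, D. Oprea, R. Pandharipande, A. Pixton, D. Zvonkine, *The Chern character of the Verlinde bundle over $\overline{\mathcal M}_{g,n}$*, J. Reine Angew. Math. 732 (2017).
- [MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).
- [Ngu] H. K. Nguyen, *On the infinite loop space structure of the cobordism category*, Algebr. Geom. Topol. 17 (2017).
- [NS] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).
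- [Re] C. Rezk, *The units of a ring spectrum and a logarithmic cohomology operation*, J. Amer. Math. Soc. 19 (2006).
- [Sa] S. Sawin, *Direct sum decompositions and indecomposable TQFTs*, J. Math. Phys. 36 (1995).
- [Te] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
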